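\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem*{thmw}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\id}{\mathrm{id}}

\title[Existence and uniqueness of equivariant smoothings]{Equivariant smoothings: existence in dimension five and uniqueness in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57Q91, 57R10, 57S17}

\begin{document}

\begin{abstract}
We show that a piecewise linear action of a finite group on a five-manifold has a compatible equivariant smooth structure if and only if it is locally linear, and that in dimensions up to four such a structure is unique. For involutions, uniqueness fails in dimension six and local linearity ceases to be sufficient in dimension seven.
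\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act by piecewise linear (PL) homeomorphisms on a PL $n$-manifold $M$. An \emph{equivariant smoothing} of $M$ is a smooth structure in which $G$ acts smoothly and the simplices of some PL triangulation are smoothly embedded. For trivial $G$, smoothings exist if $n\leq7$ and are unique if $n\leq6$ \cite{Mu60,HM,KM,Ce}. Illman showed that every smooth action is a smoothing of an essentially unique PL action \cite{Il}. In the other direction, Lange proved that equivariant smoothings exist if $n\leq4$ \cite{La}, answering questions of Thurston \cite{Th} and of Kwasik and Lee \cite{KL}.

Lange's theorem does not address uniqueness, and in dimension five it fails for a local reason \cite[Section~3.7]{La}. Call $x\in M$ \emph{linear} if some neighbourhood of $x$ is $G_x$-equivariantly PL homeomorphic to a neighbourhood of the origin in a representation of the stabiliser $G_x$, with $x$ corresponding to the origin. The action is \emph{locally linear} if all points are linear. We prove that this local condition is the only obstruction in dimension five, and that Lange's smoothings are unique.

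\begin{thmw}
Let a finite group $G$ act by PL homeomorphisms on a PL $n$-manifold $M$.
\begin{enumerate}
\item[(i)] If $n\leq5$, then $M$ has an equivariant smoothing if and only if the action is locally linear. More precisely, the non-linear points form a closed discrete set, which is empty for $n\leq4$, and the complement of this set has an equivariant smoothing.
\item[(ii)] If $n\leq4$, then any two equivariant smoothings of $M$ are related by an equivariant diffeomorphism, which can be chosen arbitrarily $C^0$-close to the identity. Moreover, they are the two ends of an equivariant smoothing of $M\times[0,1]$.
\end{enumerate}
\end{thmw}

No compactness or orientation hypothesis is made. By (ii), the smooth and the PL classifications of finite group actions on $4$-manifolds coincide. In Section~\ref{sub:higher} we show that for $G=\Z_2$ part (ii) is false for $n=6$, and that for every $n\geq7$ there is a locally linear involution on a smoothable $n$-manifold which is not smooth in any smooth structure. So neither of the classical bounds holds equivariantly. We do not settle the two remaining cases, existence for $n=6$ and uniqueness for $n=5$.

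The equivariant smoothing theory of Lashof and Rothenberg \cite{LR} for topological actions excludes four-dimensional strata, and its conclusions fail in their presence \cite{KS}. We argue directly instead. For uniqueness we follow Munkres' scheme of smoothing a homeomorphism along simplices of decreasing dimension \cite{Mu60}. We carry it out on iterated blow-ups, like those in \cite{AM}, where it needs almost no estimates. For existence we add one cone at a time. This uses a smoothing of level sets in the spirit of Hirsch \cite{Hi}, uniqueness for the four-dimensional links, and Lange's radial extension lemma.

The deep ingredient is the equivariant form of Cerf's theorem on diffeomorphisms of $S^3$. For subgroups of $SO(4)$ it is due to Mecchia and Seppi \cite{MS}, building on \cite{CZ,Mc}. Chow and Li proved a stronger statement by Ricci flow \cite[Cor.~1.1]{CL}. It is also formulated for $SO(4)$, although their method may well cover $O(4)$. Since we need all finite subgroups of $O(4)$, we deduce the remaining cases from \cite{MS} in Sections~\ref{sub:norefl} and~\ref{sub:refl}.

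\section{Preliminaries}

Manifolds have no boundary unless we say otherwise. Representations are orthogonal, and $S(V)$ and $D(V)$ denote the unit sphere and the unit ball of $V$.

\subsection{Piecewise linear $G$-spaces}\label{sub:pl}

By the proof of \cite[Prop.~2.1]{La}, finitely many triangulations of a polyhedron with a PL $G$-action have a common invariant subdivision. We always subdivide further so that the stabiliser $G_\sigma$ of a simplex $\sigma$ fixes $\sigma$ pointwise.

Let $\pi:K\to\Delta$ be an invariant simplicial map to a simplex, and let $Q$ be a complex of convex cells in $\Delta$. The sets $\sigma\cap\pi^{-1}(q)$ make $\pi^{-1}(Q)$ a cell complex. Its cells correspond to the pairs $(\sigma,q)$ for which the open cell $q$ lies in the open face $\pi(\sigma)$, and these pairs are ordered componentwise. An equivariant isomorphism between the face posets of two cell complexes induces an equivariant simplicial isomorphism of their barycentric subdivisions. All PL product structures in Section~\ref{sub:exist} are obtained in this way. They also show that the preimages used there are PL manifolds, since a polyhedron is a PL manifold if its product with $\R$ is one.

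\subsection{Smoothings and linear points}

A \emph{PD homeomorphism} from a polyhedron to a smooth manifold is a homeomorphism that embeds each simplex of some triangulation smoothly. We use three known facts.
\begin{enumerate}
\item[(S1)] The derivative of a PD homeomorphism at a point is a conewise linear homeomorphism from the tangent cone onto the tangent space \cite[Thm.~8.4]{Mu66}.
\item[(S2)] An equivariant PD homeomorphism $L\to S(V)$ extends to an equivariant PD homeomorphism from the closed cone over $L$ to $D(V)$ \cite[Lem.~3.2]{La}.
\item[(S3)] If two equivariantly smoothed manifolds are glued along boundary components on which the smoothings agree, then the union has an equivariant smoothing that restricts to both. This is \cite[Section~2.5]{La}, applied with equivariant collars.
\end{enumerate}

\begin{lem}\label{lem:linear}
For $x\in M$ the following are equivalent.
\begin{enumerate}
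\item[(a)] The point $x$ is linear.
\item[(b)] There is a $G_x$-equivariant PD homeomorphism from the link of $x$ to some $S(V)$.
\item[(c)] Some neighbourhood of $x$ has a $G_x$-equivariant smoothing.
\end{enumerate}
They hold if $x$ lies in an open simplex of codimension at most four of an invariant triangulation.
\end{lem}
\begin{proof}
A PL chart as in (a) is conewise linear near $x$, so radial projection gives (b). By (S2), (b) implies (c), and by (S1), (c) implies (a).

A point of an open $j$-simplex $\sigma$ has a neighbourhood which is the product of $\R^j$ and the open cone over $\lk(\sigma)$. If $\dim\lk(\sigma)\leq3$, then the main theorem and Lemma~3.1 of \cite{La} provide an equivariant PD homeomorphism $\lk(\sigma)\to S(V)$. Now (S2) gives (c).
\end{proof}

\subsection{Smoothing level sets}

Two equivariant smoothings of $Y$ are \emph{concordant} if they are the ends of an equivariant smoothing of $Y\times[0,1]$.

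\begin{lem}\label{lem:level}
Let $\alpha$ be an equivariant smoothing of $Y$, and let $\lambda:Y\to[0,1]$ be an invariant PL function. For all but countably many $c\in(0,1)$, the smoothing $\alpha$ is concordant to one in which $F=\lambda^{-1}(c)$ is a smooth hypersurface.
\end{lem}
\begin{proof}
Take an invariant triangulation with smoothly embedded simplices on which $\lambda$ is linear, and let $c$ differ from the values at all vertices. At $y\in F$ there is a vector $\xi$, tangent to the open simplex containing $y$, with $d\lambda(\xi)>0$. Extend it to a smooth vector field. Then near $y$ we have $d(\lambda|_\tau)(\xi)>0$ on each top-dimensional simplex $\tau$. This condition is convex. By a partition of unity, averaging and rescaling, it is satisfied by a complete invariant vector field $\xi$ on an open neighbourhood of $F$.

The function $\lambda$ increases strictly along trajectories, so the flow identifies $F\times\R$ homeomorphically with an open set. On this set the flow is free and proper. Hence the set is equivariantly diffeomorphic to a product $Q\times\R$ with $\xi=\partial_t$, and $F$ is the graph of a continuous invariant function on $Q$. Approximate this function by a smooth invariant one and change $t$ affinely on each line. In this way we arrange that $F\subset\{|t|<1\}$ and that $\{|t|\leq2\}$ is closed in $Y$.

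Let $\chi(t)$ be a cut-off function which equals $1$ on $[-1,1]$, is supported in $(-2,2)$, and satisfies $t\chi'(t)\leq0$. For $s\in[0,1]$ put
\[
h_s(q,t)=\bigl(q,\;t+s\chi(t)(\lambda(q,t)-c-t)\bigr),
\]
and extend by the identity. On each top-dimensional simplex $h_s$ is smooth, and the $t$-derivative of its second component is
\[
(1-s\chi)+s\chi\,\partial_t\lambda+s\chi'\cdot(\lambda-c-t).
\]
The last term is non-negative because $|\lambda-c|\leq1$, so the sum is positive. Thus $(y,s)\mapsto(h_s(y),s)$ is an equivariant PD homeomorphism onto $Y_\alpha\times[0,1]$. Since $h_1(F)=Q\times\{0\}$, pulling back the smooth structure gives the required concordance.
\end{proof}

\subsection{Blowing up a triangulation}\label{sub:blowup}

To \emph{blow up} a submanifold of a manifold with corners is to replace it by its bundle of inward pointing normal directions, with the smooth structure given by polar coordinates. Diffeomorphisms of pairs lift to blow-ups (see \cite{AM}). Blowing up a boundary hypersurface changes nothing.

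Let $K$ be an invariant triangulation of $M$. For a simplex $\sigma$ and $j\leq\dim\sigma$, let $\sigma_j$ be obtained from $\sigma$ by blowing up its faces of dimension $0,\dots,j-1$, in this order. This is a truncated simplex. We write $\hat\sigma=\sigma_{\dim\sigma}$. Each face $\rho$ of $\sigma$ with $\dim\rho<j$ gives a boundary hypersurface $\partial_\rho\sigma_j$ and a blow-down map $\pi_\rho:\partial_\rho\sigma_j\to\hat\rho$. If $\rho$ is not a face of $\sigma$, we set $\partial_\rho\sigma_j=\emptyset$. Let $K_j$ be the union of the $\sigma_j$ with $\dim\sigma\geq j$, glued along the inclusions $\sigma_j\subset\tau_j$ for $\sigma\subset\tau$. Thus $K_0=K$, and $K_n$ is the disjoint union of the $\hat\sigma$ with $\dim\sigma=n$.

\begin{lem}\label{lem:blowup}
Let $M_0$ be an equivariant smoothing of $M$ in which the simplices of $K$ are smoothly embedded. There are $G$-manifolds with corners $M_1,\dots,M_n$ and equivariant bijections $f_j:K_j\to M_j$, with $f_0=\id$, which have the following properties.
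\begin{enumerate}
\item[(a)] $M_{j+1}$ is the blow-up of $M_j$ along the submanifolds $f_j(\hat\rho)$ with $\dim\rho=j$, and $f_{j+1}$ covers $f_j$. For $\dim\rho<j$ we denote by $E_\rho\subset M_j$ the boundary hypersurface over $\hat\rho$, and by $\pi_\rho:E_\rho\to\hat\rho$ the blow-down map.
\item[(b)] For $\dim\sigma\geq j$ there is a representation $W$ of $G_\sigma$ of dimension $n-\dim\sigma$ such that $f_j|_{\sigma_j}$ extends to a $G_\sigma$-equivariant smooth embedding $T_j$ of a neighbourhood of $\sigma_j\times\{0\}$ in $\sigma_j\times W$.
\item[(c)] For $\dim\rho<j$, a defining function of $E_\rho$ pulls back under $T_j$ to a defining function of $\partial_\rho\sigma_j\times W$. On this hypersurface $\pi_\rho T_j(x,w)=\pi_\rho(x)$.
\end{enumerate}
In particular, $f_n$ is a diffeomorphism.
\end{lem}
\begin{proof}
For $T_0$ take the normal exponential map of $\sigma$ in an invariant metric, with an equivariant trivialisation of the normal bundle. Suppose that stage $j$ has been constructed. By (b), (c) and the injectivity of $f_j$, the sets $f_j(\hat\rho)$ with $\dim\rho=j$ form a locally finite family of disjoint submanifolds, transverse to all boundary faces. We blow them up to obtain $M_{j+1}$.

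Let $\dim\sigma>j$. After we shrink the domain of $T_j$, the centres meet its image exactly in the images of $\hat\rho\times\{0\}$ for the $j$-faces $\rho$ of $\sigma$. So $T_j$ lifts to the blow-ups. Let $\beta:\sigma_{j+1}\to\sigma_j$ be the blow-down map, and let $r$ be a defining function of the union of the new hypersurfaces of $\sigma_{j+1}$. The map $(x,w)\mapsto(\beta x,r(x)w)$ lifts to an open embedding of $\sigma_{j+1}\times W$ into the blow-up of $\sigma_j\times W$. Indeed, if $y$ denotes the normal coordinates of $\hat\rho$ in $\sigma_j$, then up to rescaling $w$ this is the chart $(|y|,y/|y|,w/|y|)$. Let $T_{j+1}$ be the composition of the two lifts, and put $f_{j+1}=T_{j+1}(\cdot,0)$ on $\sigma_{j+1}$. These maps agree on common faces by continuity. Property (c) is inherited for the old hypersurfaces, and it holds for the new ones because $r$ defines them.

It remains to see that $f_{j+1}$ is bijective over each point $x$ of a centre $\hat\rho$. There it is a map $a_x:\lk(\rho)\to S^{n-j-1}$, induced by a map which is linear and injective on the cone over each simplex. It depends continuously on $x$, and for interior points $x$ it is a homeomorphism by (S1). So, for a suitable orientation of $\lk(\rho)$, every $a_x$ has degree one and preserves the orientation of each top-dimensional simplex. The fibres of such a map are finite, and the local degrees in each fibre are positive with sum one. Hence $a_x$ is bijective. For $j=n-1$ this follows from continuity alone.
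\end{proof}

\subsection{Equivariant diffeomorphisms of spheres}

\begin{prp}\label{prp:cerf}
Let $V$ and $V'$ be representations of a finite group $G$ of dimension at most four. Every equivariant diffeomorphism $f:S(V)\to S(V')$ is equivariantly isotopic to an isometry.
\end{prp}

By de Rham's theorem, smoothly conjugate isometries of a sphere are linearly conjugate \cite{dR}. So $V$ and $V'$ have the same character, and we may assume $V=V'$ and $G<O(V)$. The proposition is elementary for $\dim V\leq2$, and for $\dim V=3$ it is \cite[Prop.~2.1]{DL}. For $\dim V=4$ we use the following results.
\begin{enumerate}
\item[(T1)] For finite $G<SO(4)$, the inclusion of the isometry group of the orbifold $S^3/G$ into its diffeomorphism group is bijective on path components \cite{MS}.
\item[(T2)] A compact orientable irreducible $3$-manifold with non-empty boundary is Seifert fibred if its fundamental group has non-trivial centre \cite{W67}.
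\item[(T3)] Let $N$ be a compact connected irreducible $3$-manifold with non-empty boundary and without two-sided projective planes. Then $N$ is aspherical, and a diffeomorphism which is homotopic to the identity relative to $\partial N$ is isotopic to the identity relative to $\partial N$. See \cite{W68,H76}, and \cite{Ce,H83} for the ball and the smooth category.
\end{enumerate}
Lifting the isotopies in (T1) proves the proposition for $G<SO(4)$. For the other groups we are free to \emph{modify} $f$ by equivariant isotopies and by composition with elements of the centraliser $Z(G)$ of $G$ in $O(4)$.

We use the equivariant tubular neighbourhood and isotopy extension theorems \cite[Ch.~VI]{Br} freely, also relatively and with parameters. They allow us to replace $f$ by its normal derivative near an invariant submanifold that it preserves, and to realise any equivariant deformation of this bundle map. In particular, if $f$ fixes the submanifold pointwise and its normal derivative is positive definite, then we can make $f$ the identity near it.

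\begin{lem}\label{lem:disc}
Suppose that Proposition~\ref{prp:cerf} holds for the representation $V\oplus\R$ of $H$. Then every compactly supported equivariant diffeomorphism $f$ of an invariant open set in $V$, star-shaped about $0$, is equivariantly isotopic to the identity with compact support.
\end{lem}
\begin{proof}
Conjugating by dilations, we reduce to the case where the open set is $V$. Regard $f$ as a diffeomorphism of $S(V\oplus\R)$ which is the identity near a pole $p$, and let $F_t$ be an equivariant isotopy from an isometry to $f$. Let $a_t$ be the isometry with $a_t(p)=F_t(p)$ whose derivative at $p$ is the orthogonal factor in the polar decomposition of $dF_t(p)$. It is equivariant because it is unique. The isotopy $a_t^{-1}F_t$ runs from $\id$ to $f$, fixes $p$, and has positive definite derivative there. So it can be made the identity near $p$ without changing its ends.
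\end{proof}

An \emph{axis} of $G<O(4)$ is a great circle fixed pointwise by a non-trivial element of $G_0=G\cap SO(4)$. We write $\Sigma$ for the union of all axes.

\begin{lem}\label{lem:irred}
Let $Y\subset S^3$ be an invariant $3$-dimensional submanifold, possibly with boundary, on which $G$ acts freely. If each component of $S^3\setminus Y$ contains a point with non-trivial stabiliser, then $Y/G$ is irreducible. If each component meets $\Sigma$, then moreover $Y/G$ contains no two-sided projective plane.
\end{lem}
\begin{proof}
A sphere or a two-sided projective plane in $Y/G$ lifts to an orbit of disjoint spheres. The group $G$ acts on the dual tree without reversing an edge, so it fixes a vertex. There is only one orbit of edges, so all other vertices are leaves. Hence the spheres bound disjoint balls which are permuted by $G$, and each ball has the same stabiliser as its boundary.

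In the case of a sphere this stabiliser is trivial. The balls then lie in $Y$ and embed in $Y/G$. In the case of a projective plane the stabiliser is generated by an orientation reversing involution, so the balls miss $\Sigma$. But each of them contains a fixed point of its stabiliser, and therefore a component of $S^3\setminus Y$.
\end{proof}

\subsection{Groups without reflections}\label{sub:norefl}

Here we prove Proposition~\ref{prp:cerf} when $G\neq G_0$ and $G$ contains no reflection. An element of $G\setminus G_0$ has eigenvalues $1,-1,e^{\pm i\theta}$ with $0<\theta\leq\pi$. If $\theta=\pi$ we call it an \emph{inversion}. Otherwise its fixed points lie on the axis of its square. So the set $P$ of points outside $\Sigma$ with non-trivial stabiliser is finite, and the stabiliser of each of them is generated by an inversion. The negative of an inversion is a reflection, so a product of two distinct inversions has an axis. Hence, if $\Sigma=\emptyset$, then $G$ is generated by one inversion.

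\begin{lem}\label{lem:inversion}
Proposition~\ref{prp:cerf} holds if $G$ is generated by an inversion $\iota$.
\end{lem}
\begin{proof}
Let $S$ be a great $2$-sphere through the fixed points $\pm r$. Make $S'=f(S)$ transverse to $S$. This is possible at $\pm r$ too, since $d\iota=-\id$ there. The component $c$ of $S\cap S'$ through $r$ is an invariant circle on which $\iota$ has a fixed point, so it also contains $-r$. It divides each of $S$ and $S'$ into two discs which are exchanged by $\iota$. In the irreducible manifold $(S^3\setminus\{\pm r\})/G$, every other circle of intersection therefore bounds a disc in both surfaces, away from $c$. The innermost disc argument removes these circles.

Next move $c$ to a great circle by an equivariant isotopy preserving $S$. Make $S'$ agree near $c$ with the great sphere through $c$ orthogonal to $S$. One half of $S'$ is now a properly embedded disc in a hemisphere bounded by $S$, so it is isotopic to a flat disc relative to a neighbourhood of $c$. We extend this isotopy to the other hemisphere by $\iota$. After composing with an element of $Z(G)=O(1)\times O(3)$ we thus have $f(S)=S$. By the proposition for $2$-spheres we can modify $f$ to be the identity near $S$. Finally we apply Cerf's theorem to one hemisphere and extend by $\iota$.
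\end{proof}

Now let $\Sigma\neq\emptyset$. Let $\tilde U$ be the universal cover of $U=S^3\setminus\Sigma$, and let $\Pi$ and $\Pi_0$ be the groups of all lifts to $\tilde U$ of elements of $G$ and of $G_0$. Let $Y$ be the complement of a thin invariant open regular neighbourhood of $\Sigma$.

\begin{lem}\label{lem:axes}
We can modify $f$ so that it is the identity on a neighbourhood of $\Sigma$ and has a lift $\tilde f$ to $\tilde U$ which is the identity on the whole preimage of this neighbourhood.
\end{lem}
\begin{proof}
The map $f$ preserves each axis. Let $C$ be an axis which meets no other axis. We may assume that $f$ is an orthogonal bundle map on a tube around $C$, with boundary torus $T$.
\begin{enumerate}
\item[$(*)$] Suppose that a lift of $f|_T$ to $\R^2$ commutes with all lifts of elements of the stabiliser of $C$. Then an isotopy supported near the orbit of $C$ makes $f$ the identity near $C$ and deforms this lift to the identity.
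\end{enumerate}
Indeed, in angular coordinates along and around $C$ the lift has the form $(u,v)\mapsto(a(u),v+b(u))$ with $a'>0$. The group acts affinely, so linear interpolation with the identity is equivariant, and it extends over the tube.

\smallskip
\emph{Case 1: $\Sigma$ is one circle or two disjoint circles.} If there are two, then each is invariant under a rotation about the other, so their planes are orthogonal. In both cases $G$ preserves an unordered pair of orthogonal planes whose unit circles contain $\Sigma$. The stabiliser of this pair in $O(4)$ has as its group of components the dihedral group of order $8$. The image of $G$ does not contain its centre, because an element reflecting both planes would have a further axis. So this image has order two.

Hence, in suitable complex coordinates, $G_0$ consists of maps $(az,bw)$ and $G\setminus G_0$ of maps $(az,b\bar w)$. Let $C_m$ be the group of those $a$ for which $(az,w)$ lies in $G_0$. For $(az,b\bar w)$ in $G$ we get $a^2\in C_m$ by squaring, and $a\notin C_m$ since there are no reflections. It follows that $G_0=C_m\times C_k$ for some $k$. After a rotation of the $w$-plane, $G$ is generated by $G_0$ and $(e^{i\pi/m}z,\bar w)$.

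Choose a circle $C\subset\Sigma$, and use the coordinates $(x,y)=(\arg z,\arg w)$ on $T$. The lifts of elements of $G$ to $\R^2$ form the group generated by
\[
(x,y)\mapsto(x,y+2\pi/k)\qquad\text{and}\qquad\gamma(x,y)=(x+\pi/m,-y).
\]
Conjugation by a lift $\hat f$ of $f|_T$ changes each element of this group by a translation in $(2\pi\Z)^2$. Since $f$ preserves the meridian and the longitude up to sign, this conjugation acts on translations by a diagonal matrix with entries $\pm1$. Looking at $\gamma^2$ and at the first generator, we see that the first entry can be $-1$ only if $m=1$, and the second only if $k\leq2$. In these cases $(\bar z,w)$, respectively $(z,\bar w)$, belongs to $Z(G)$. So we may assume that $\hat f$ commutes with all translations in the group, in particular with $\gamma^2$.

Then $\hat f\gamma\hat f^{-1}$ is $\gamma$ followed by a translation by $(0,2\pi l)$, with $l\in\Z$. The translation by $(0,-\pi l)$ covers the element $(z,\pm w)$ of $Z(G)$. After composing with it we can apply $(*)$. As $\pi_1T\to\pi_1U$ is onto, the preimage in $\tilde U$ of a tube around $C$ is connected. The lift $\tilde f$ which is the identity there commutes with $\Pi$. If there is a second circle, then its torus is a deformation retract of $U$, and we apply $(*)$ to $\tilde f$.

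\smallskip
\emph{Case 2: two axes meet, or there are at least three axes.} We first show that $\Pi_0=\pi_1(Y/G_0)$ has trivial centre. Otherwise $Y/G_0$ is Seifert fibred by Lemma~\ref{lem:irred} and (T2), and hence so is $Y$. Then $\partial Y$ consists of tori, so $\Sigma$ is a link of at least three great circles. Their linking numbers are $\ell_{ij}=\pm1$. Write the class of a regular fibre as $\sum h_j\mu_j\in H_1(Y)$ in terms of the meridians. On the $i$th boundary torus it is represented by $h_i$ meridians and $b_i$ longitudes, where $(h_i,b_i)\neq(0,0)$ and
\[
h_j=b_i\ell_{ij}\qquad(i\neq j).
\]
As there are at least three circles, all $|h_j|$ and $|b_i|$ are equal, and so they are non-zero. Orient the circles so that all $b_i$ are positive. Then $\ell_{ij}$ has the sign of both $h_i$ and $h_j$, so all $\ell_{ij}$ are equal. Thus the product $\ell_{ij}\ell_{jl}\ell_{li}$, which does not depend on orientations, is the same for all triples of axes. But an element $g\in G\setminus G_0$ permutes the axes and changes the sign of these products. This is a contradiction.

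Next, $Z(G_0)$ is finite. Otherwise $G_0$ fixes a non-zero vector in one summand of $\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, and then in both, since $g$ exchanges the summands. This puts $G_0$ in a maximal torus, which is possible only in Case~1.

By (T1), $f$ is $G_0$-isotopic to some $\varphi\in Z(G_0)$, and hence also to $g\varphi g^{-1}$. So $\psi=\varphi^{-1}g\varphi g^{-1}$ is $G_0$-isotopic to the identity. The isometry group of $S^3/G_0$ is finite, so $\psi\in G_0$ by the injectivity in (T1). Lifting the isotopy to $\tilde U$ gives a central element of $\Pi_0$ over $\psi$, whence $\psi=\id$. Thus $\varphi\in Z(G)$, and we may assume that there is a $G_0$-isotopy $F_t$ from $\id$ to $f$. Its lift ends in a lift $\tilde f$ which commutes with $\Pi_0$. As the centre is trivial, $f$ has only one such lift. Conjugates of $\tilde f$ by elements of $\Pi$ are such lifts too, so $\tilde f$ commutes with $\Pi$.

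Let $C$ be an axis which meets no other. It links another axis, so $T$ is $\pi_1$-injective in $U$. Since $F_t$ preserves $C$, the lift $\tilde f$ preserves each plane over $T$. Hence $(*)$ applies.

The other components of $\Sigma$ are graphs whose vertices are the intersection points of axes. The stabiliser in $G_0$ of a vertex $v$ is a non-cyclic subgroup of $SO(3)$. It splits $T_vS^3$ into pairwise non-isomorphic absolutely irreducible summands. So $F_t$ fixes $v$, and $dF_t(v)$ is a positive scalar on each summand. We may therefore assume that $f$ and all $F_t$ are the identity near the vertices. Make $f$ the identity on each edge by linear interpolation, and make its normal derivative orthogonal. The isotopy $F_t$ shows that the angle of rotation has winding number zero along the edge. The angle thus has a unique real lift which vanishes near both ends, and scaling this lift to zero is an equivariant deformation. Now $f$ is the identity near the graph. The lift $\tilde f$ is the identity over a neighbourhood of the vertices, and by connectedness over a neighbourhood of the graph.
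\end{proof}

\begin{lem}\label{lem:points}
Each $r\in P$ lies in an open convex totally geodesic disc $D_r\subset U$ with frontier in $\Sigma$, such that these discs are pairwise disjoint and permuted by $G$.
\end{lem}
\begin{proof}
Let $\iota$ be the inversion fixing $r$, and let $\rho\in G_0$ be a rotation about an axis. Then $\rho r\neq r$. If $\rho r\neq-r$, then $\rho\iota\rho^{-1}$ is a second inversion, and if $\rho r=-r$, then $\rho\iota$ is one. So the reflection group $R$ generated by the negatives of all inversions in $G$ has rank at least two. It is normalised by $G$, and $R\cap SO(4)\subset G_0$. Thus $G$ permutes the open strata into which the mirrors of $R$ divide $S^3$, and the strata of dimension at most one lie in $\Sigma$.

The stratum $c$ containing $r$ is convex and lies in the open hemisphere about $r$. So $r$ is the only fixed point of $\iota$ in the closure of $c$. It is therefore the centre of mass of $c$, and the stabiliser of $c$ is $G_r=\langle\iota\rangle$. In particular $c\cap\Sigma=\emptyset$ and $c\cap P=\{r\}$. If $\dim c=2$, put $D_r=c$.

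Otherwise $c$ is a chamber. Every proper subset of its walls defines a convex face with a centre of mass. As $\iota$ has no fixed point on the frontier of $c$, it permutes the walls transitively. Hence there are two walls, and $c$ is a lune. Let $D_r$ be the disc that bisects its angle.
\end{proof}

We can now finish the case without reflections. Choose $Y$ so that $f$ and $\tilde f$ are the identity over a neighbourhood of the closure of $S^3\setminus Y$. Thicken the discs $D_r\cap Y$ equivariantly to disjoint handles $B_r\cong D^2\times[-1,1]$, on which $G_r$ acts by $\pm\id$. Their end discs project to disjoint properly embedded discs in the irreducible manifold $(Y\setminus P)/G$. In an irreducible manifold, discs with the same boundary are isotopic relative to that boundary. So an isotopy supported in the interior of $Y$ makes $f$ the identity near the end discs. By Lemmas~\ref{lem:inversion} and~\ref{lem:disc} we can then make $f$ the identity on each $B_r$.

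Let $Y'$ be the closure of $Y\setminus\bigcup B_r$. By Lemma~\ref{lem:irred}, each component $N$ of $Y'/G$ satisfies the hypotheses of (T3). Since we have only cut along discs, each component of the preimage of $N$ in $\tilde U$ is a universal cover of $N$. The lift $\tilde f$ is the identity on its whole boundary. Hence the map of $N$ induced by $f$ fixes the homotopy class of every path with ends in $\partial N$. As $N$ is aspherical, this map is homotopic to the identity relative to $\partial N$, and (T3) completes the proof.

\subsection{Groups with reflections}\label{sub:refl}

Let $R\neq1$ be the subgroup generated by the reflections in $G$, and let $V_0$ be its fixed subspace. Let $\Delta\subset S^3$ be a chamber, with inward unit normals $\alpha_i$ and stabiliser $\Gamma<G$. Then $G=R\Gamma$, and $\Gamma$ contains no reflection.

Since $f$ preserves every mirror, $f(\Delta)$ is a chamber with inward normals $\epsilon_i\alpha_i$, where $\epsilon_i=\pm1$. Distinct inward normals of a chamber have non-positive inner product, so $\epsilon_i$ is constant on each irreducible factor of $R$. The isometry which fixes $V_0$ and sends $\alpha_i$ to $\epsilon_i\alpha_i$ therefore commutes with $R$. It commutes with $\Gamma$ because $\Gamma$ stabilises both chambers. So we may assume that $f$ preserves $\Delta$. It then preserves every stratum of the mirror arrangement. By the proposition in lower dimensions we may also assume that $f$ is the identity on $S(V_0)$.

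We make $f$ the identity near the strata in order of increasing dimension. Let $c\neq S(V_0)$ be a stratum near whose frontier $f$ is the identity. The exponential map at its centre of mass identifies $c$ equivariantly with a star-shaped set. So Lemma~\ref{lem:disc} makes $f$ the identity on $c$. For chambers this uses the proposition for $\Gamma$, which has already been proved.

Now consider the normal derivative of $f$ along $c$, or along $S(V_0)$. It commutes with the reflection group that fixes the stratum. This group splits the normal space into pairwise non-isomorphic absolutely irreducible summands, so the derivative is a scalar on each of them. These scalars are positive because $f$ preserves the chambers. Hence $f$ can be made the identity near the stratum. This completes the proof of Proposition~\ref{prp:cerf}.

\section{Proof of the main result}

\subsection{Uniqueness for $4$-manifolds}

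\begin{prp}\label{prp:unique}
If $n\leq4$, then any two equivariant smoothings $M_0$ and $M_0'$ of $M$ are related by an equivariant diffeomorphism arbitrarily $C^0$-close to the identity.
\end{prp}
\begin{proof}
Choose an invariant triangulation whose simplices are smoothly embedded in both smoothings, and apply Lemma~\ref{lem:blowup} to each. For $j=n,\dots,0$ we construct an equivariant diffeomorphism $\Phi_j:M_j\to M_j'$ such that
\begin{equation}\label{eq:fibre}
\Phi_j(E_\rho)=E_\rho'\quad\text{and}\quad\pi_\rho'\circ\Phi_j=\pi_\rho\ \text{ on }E_\rho\qquad(\dim\rho<j).
\end{equation}
We start with $\Phi_n=f_n'f_n^{-1}$. Suppose that $\Phi_{j+1}$ is given. We change it near $E_\sigma$ for one $j$-simplex $\sigma$ in each orbit, and transport the change by $G$.

The embedding $T_j$ is a tubular neighbourhood of $f_j(\hat\sigma)$. In polar coordinates $w=r\theta$ it gives a collar of $E_\sigma$ in $M_{j+1}$, with coordinates $x\in\hat\sigma$, $\theta\in S(W)$ and $r\geq0$. The same holds for $M'_{j+1}$. For small $r$ we can write
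\[
\Phi_{j+1}(x,\theta,r)=\bigl(u(x,\theta,r),\,v(x,\theta,r),\,r\,a(x,\theta,r)\bigr),
\]
where $a>0$ and $u(x,\theta,0)=x$. By Lemma~\ref{lem:blowup}(c), condition \eqref{eq:fibre} for $\dim\rho<j$ says that $u(x,\theta,r)$ lies in the same hypersurfaces $\partial_\rho\hat\sigma$ as $x$, and has the same images under the maps $\pi_\rho$.

First we make the map homogeneous near $r=0$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ on $[1/2,\infty)$. In the arguments of $u$, $v$ and $a$ replace $r$ by $\chi(r/\varepsilon)r$. This preserves the condition just stated. If we rescale $r$ by $\varepsilon$ in source and target, then as $\varepsilon\to0$ the new map on $\{r\leq\varepsilon\}$ converges in $C^1$ to the embedding
\[
(x,\theta,r)\mapsto\bigl(x,\,v(x,\theta,0),\,r\,a(x,\theta,0)\bigr).
\]
So for small $\varepsilon$ the new map is a proper local diffeomorphism. It is homotopic to the old one, and hence a diffeomorphism. Near $r=0$ it has the form $(x,w)\mapsto(x,\psi_x(w))$, where $\psi_x:W\setminus\{0\}\to W'\setminus\{0\}$ is an equivariant diffeomorphism which is positively homogeneous of degree one.

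Next we make the map linear near $r=0$. The manifold $\hat\sigma$ is contractible and $\dim W\leq4$. By Proposition~\ref{prp:cerf} there is therefore a smooth family $\psi_x^t$, $t\in[0,1]$, of such homogeneous diffeomorphisms, in which $\psi_x^1=\psi_x$ and $\psi_x^0$ is a linear isometry independent of $x$. For small $\delta>0$ choose a smooth function $t(r)\in[0,1]$ which is $0$ near $0$ and $1$ for $r\geq\delta$, with $\sup r|t'(r)|$ small. On $|w|\leq\delta$ replace the map by
\[
(x,w)\mapsto\bigl(x,\psi_x^{t(|w|)}(w)\bigr).
\]
The inverses of the derivatives $d\psi_x^t$ are uniformly bounded, by homogeneity and compactness. The $w$-derivative of the new map differs from $d\psi_x^t$ by $O(r|t'(r)|)$, so it is invertible. As before, we obtain a diffeomorphism. It preserves $x$ where it was changed, and it is linear near $w=0$. So it descends to a diffeomorphism $\Phi_j$ which satisfies \eqref{eq:fibre}.

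Both changes take place in arbitrarily thin collars and move the $\hat\sigma$-coordinate arbitrarily little. Hence they change the composition with the blow-down to $M$ arbitrarily little. Since $\Phi_n$ covers the identity, $\Phi_0$ can be made as close to the identity as we wish.
\end{proof}

\subsection{Existence for $5$-manifolds}\label{sub:exist}

We prove a relative statement, which suits induction on the dimension.

\begin{prp}\label{prp:exist}
Let $X$ be a PL $G$-manifold of dimension $n\leq5$ whose boundary, possibly empty, has a closed equivariant PL collar. If the action on the interior is locally linear, then every equivariant smoothing of $\partial X$ extends to an equivariant smoothing of $X$.
\end{prp}
\begin{proof}
The case $n=0$ is trivial, and we assume the proposition in dimension $n-1$. Take the barycentric subdivision of an invariant triangulation of the closure of the complement of the collar. Give the barycentre of a $k$-simplex the \emph{colour} $k$. Using the order of the colours, extend the triangulation over the collar with new vertices only in $\partial X$, and give these the colour $-1$. Let $\lambda_k:X\to[0,1]$ be the sum of the barycentric coordinates of the vertices of colour at most $k$, and put $X_k=\{\lambda_k\geq3/4\}$. Then $X_{-1}$ is a collar, which we give the product smoothing, and $X_n=X$. We assume that the smoothing of $\partial X$ extends to $X_{k-1}$, and show that it extends to $X_k$.

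Consider the invariant simplicial map
\[
\pi=(a,b,c)=(\lambda_{k-1},\ \lambda_k-\lambda_{k-1},\ 1-\lambda_k):X\to\Delta^2.
\]
By Section~\ref{sub:pl}, $X_k$ is equivariantly PL homeomorphic, relative to $\partial X$, to
\[
\{c\leq3/4\}=X_{k-1}\cup C\cup B.
\]
Here $B=\{b\geq3/4\}$, and $C$ is the preimage of the hexagon $\{a,b,c\leq3/4\}$. Vertices of colour $k$ are not adjacent, so $B$ is the disjoint union of the cones over their links. The boundary of $C$ is the disjoint union of $Y_a=\{a=3/4\}$ and the analogous sets $Y_b=\partial B$ and $Y_c$.

\smallskip
\emph{Step 1: a decomposition of $C$.} The manifold $Y_a$ is smoothed as part of $\partial X_{k-1}$. It has an equivariant PL collar in $X_{k-1}$, so by (S3) we may replace its smoothing by a concordant one. Apply Lemma~\ref{lem:level} to $b|_{Y_a}$. We may then assume that $F=\pi^{-1}(x_a)$ is a smooth hypersurface of $Y_a$, for some interior point $x_a$ of the side $\{a=3/4\}$ of the hexagon.

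Choose interior points $x_b$ and $x_c$ of the sides $\{b=3/4\}$ and $\{c=3/4\}$, and let $T$ be the triangle $x_ax_bx_c$. It lies in the interior of $\Delta^2$, and the rest of the hexagon consists of three quadrilaterals. The hypersurface $F$ divides $Y_a$ into two parts $N_{ab}$ and $N_{ac}$, which lie over the segments from $x_a$ to the edges $\{c=0\}$ and $\{b=0\}$. Let $N_{bc}\subset Y_b$ lie over the segment from $x_b$ to the edge $\{a=0\}$. Comparing face posets as in Section~\ref{sub:pl}, we see that $\partial N_{bc}$ is an equivariantly collared copy of $F$. In the same way we obtain an equivariant PL homeomorphism
\begin{equation}\label{eq:pants}
C\cong(F\times T)\cup\bigcup_{ij\in\{ab,ac,bc\}}N_{ij}\times[x_i,x_j],
\end{equation}
where the pieces are glued along $F\times[x_i,x_j]$. It is the identity on $Y_a=(N_{ab}\cup N_{ac})\times\{x_a\}$.

\smallskip
\emph{Step 2: a smoothing of $C$.} The manifolds $F$, $N_{ab}$ and $N_{ac}$ inherit smoothings from $Y_a$. The manifold $N_{bc}$ has dimension at most four, so its interior is locally linear by Lemma~\ref{lem:linear}. By induction the smoothing of $F$ extends to $N_{bc}$. Choose smooth equivariant collars $\kappa_{ij}:F\times[0,1)\to N_{ij}$ such that $\kappa_{ab}$ and $\kappa_{ac}$ are the halves of a smooth bicollar in $Y_a$.

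Regard $T$ as the medial triangle of a plane triangle $\Theta$. Let $p_{ij}$ be the vertex of $\Theta$ cut off by $[x_i,x_j]$, and let $\Theta^*$ be $\Theta$ without its vertices. The identifications
\[
(\kappa_{ij}(y,t),x)\ \longleftrightarrow\ \bigl(y,(1-t)x+tp_{ij}\bigr),\qquad x\in[x_i,x_j],
\]
exhibit $F\times\Theta^*$ as an open neighbourhood of $F\times T$ in $C$. This set and the three sets $(N_{ij}\setminus F)\times[x_i,x_j]$ form an open cover of $C$, and their product smooth structures agree on the overlaps. Each piece of \eqref{eq:pants} is smoothly embedded in the resulting smooth structure, which is therefore an equivariant smoothing of $C$. Since $x_a$ is the midpoint of $[p_{ab},p_{ac}]$, it induces the given smoothing on $Y_a$.

\smallskip
\emph{Step 3: a smoothing of $B$.} Let $v$ be a vertex of colour $k$, and let $L\subset Y_b$ be the corresponding copy of its link. Step~2 gives $L$ a $G_v$-equivariant smoothing. Since $v$ is linear, Lemma~\ref{lem:linear} gives $L$ a second one which is equivariantly diffeomorphic to some $S(V)$. As $\dim L\leq4$, Proposition~\ref{prp:unique} shows that the first smoothing is equivariantly diffeomorphic to $S(V)$ as well. Such a diffeomorphism is a PD homeomorphism $L\to S(V)$. By (S2) the smoothing thus extends over the cone.

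We do this for one vertex in each orbit and transport the result by $G$. Gluing $X_{k-1}$, $C$ and $B$ by (S3) completes the induction.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{lem:linear}, local linearity is necessary for an equivariant smoothing. By the same lemma there are no non-linear points if $n\leq4$, and for $n=5$ they are among the vertices of an invariant triangulation. Proposition~\ref{prp:exist}, applied to their complement, proves (i). The first statement of (ii) is Proposition~\ref{prp:unique}. The second is Proposition~\ref{prp:exist} for $X=M\times[0,1]$.
\end{proof}

\subsection{Higher dimensions}\label{sub:higher}

Smooth involutions of $S^6$ whose fixed set is a knotted $3$-sphere were constructed by Li and L\"u \cite{LL} and classified in \cite{Su,Ol}. We need such an involution which is PL equivalent to a linear one, and we obtain it as a twisted sphere.

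\begin{prp}
A linear involution of the PL $6$-sphere has two equivariant smoothings that are not equivariantly diffeomorphic. For every $n\geq7$ there is a locally linear PL involution of a closed smoothable PL $n$-manifold which is not smooth in any smooth structure, compatible or not.
\end{prp}
\begin{proof}
Pontryagin classes are taken with rational coefficients. Pull back twice a generator of $\pi_4(\mathrm{G}/\mathrm{O})\cong\Z$ to a smooth normal invariant of $\RP^2\times D^4$ relative to the boundary. The surgery obstruction is additive here and lies in $L_6(\Z_2^-)\cong\Z_2$ \cite[Thm.~13A.1]{Wa}, so it vanishes. We obtain a homotopy equivalence $X\to\RP^2\times D^4$ which is a diffeomorphism on the boundary. Let $\tilde X$ be the double cover, and put $Q=\tilde X\cup(S^2\times D^4)$. Since $\pi_4(\mathrm{G}/\mathrm{O})\to\pi_4(\mathrm{BO})$ is injective, we have
\begin{equation}\label{eq:Q}
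Q\simeq S^2\times S^4\qquad\text{and}\qquad p_1(Q)\neq0.
\end{equation}
The Whitehead group of $\Z_2$ is trivial. By the $s$-cobordism theorem, $X$ is therefore obtained from $\RP^2\times D^4$ by cutting along $\RP^2\times D^3$ and regluing by a diffeomorphism $\varphi$ which is the identity near the boundary.

Let $\Z_2$ act on $V=\R^3\oplus\R^3$ by $(-\id,\id)$, and write
\[
S(V\oplus\R)=(S^2\times D^4)\cup(D^3\times S^3).
\]
The equator $S(V)$ meets the first piece in $S^2\times D^3$. Lift $\varphi$ and extend it by the identity to an equivariant diffeomorphism $\psi$ of $S(V)$. Put
\[
S_\psi=D(V)\cup_\psi D(V)=\tilde X\cup(D^3\times S^3).
\]
If $h:L\to S(V)$ is an equivariant PD homeomorphism, then so is $\psi h$. Applying (S2) to both shows that $S_\psi$ and $S(V\oplus\R)$ are equivariant smoothings of the suspension of $L$.

Surgery on the fixed $3$-sphere of $S_\psi$ yields $Q$. If the two smoothings were equivariantly diffeomorphic, this sphere would be unknotted. Then $Q$ would be the sphere bundle of an oriented $3$-plane bundle $\nu$ over a homotopy $4$-sphere. On the sphere bundle of any oriented $3$-plane bundle $\nu$, the class $p_1(\nu)$ pulls back to $e^2$, where $e$ is the Euler class of the vertical tangent bundle. So we would have $p_1(Q)=e^2$. This contradicts \eqref{eq:Q}, since classes of degree two on $S^2\times S^4$ have square zero. The first claim follows.

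The trace of this surgery is a smooth equivariant cobordism from $S_\psi$ to $Q$. Triangulate it equivariantly \cite{Il}, attach the cone over $S_\psi$ to obtain $N$, and let $M$ be the double of $N$. Away from the two cone points, $M$ has an equivariant smoothing by (S3). The cone points are linear by Lemma~\ref{lem:linear} and the uniqueness of equivariant triangulations \cite{Il}. So $M$ is a closed PL $7$-manifold, hence smoothable, with a locally linear involution. The manifold $N$ is a cone with the handle $D^3\times D^4$ attached. Its fixed set $F$ is a $4$-sphere, and the inclusions $F\to N$ and $Q\to N\setminus F$ are homotopy equivalences.

Let $T$ be the torus of dimension $n-7$ with the trivial action. Suppose that the involution of $M\times T$ is smooth in some smooth structure. Then $F\times T$ is a smooth submanifold with an orientable normal bundle $\nu$ of rank three. A small tubular neighbourhood includes into $N\times T$ as a homotopy equivalence. By excision,
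\[
S(\nu)\to(N\setminus F)\times T\simeq S^2\times S^4\times T
\]
is a homology equivalence. Let $z\in H_4(S(\nu);\Q)$ correspond to the factor $S^4$. The square of every class of degree two vanishes on $z$.

Rational Pontryagin classes are topological invariants \cite{No}, so $p_1(F\times T)=0$. Hence $p_1(M\times T)$ restricts to $e^2$ on $S(\nu)$, and it vanishes on $z$. But in $M\times T$ the class $z$ is homologous to a generator of $H_4(Q;\Q)$. There $p_1(M\times T)$ does not vanish, by \eqref{eq:Q} and topological invariance. This contradiction proves the second claim.
\end{proof}

For $n=5$ the proof of Proposition~\ref{prp:unique} works at all simplices except the vertices. There one would need every equivariant diffeomorphism of a linear $4$-sphere to extend equivariantly over the $5$-ball. We do not know whether this is true.

\begin{thebibliography}{99}

\bibitem{AM} P. Albin and R. Melrose. Resolution of smooth group actions. \textit{Contemp. Math.} \textbf{535} (2011), 1--26.

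\bibitem{Br} G. E. Bredon. Introduction to compact transformation groups (Academic Press, 1972).

\bibitem{Ce} J. Cerf. Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$ (Lecture Notes in Math. 53, Springer, 1968).

\bibitem{CL} T.-K. A. Chow and Y. Li. Equivariant $3$-manifolds with positive scalar curvature. arXiv:2109.12725.

\bibitem{CZ} S. Cuccagna and B. Zimmermann. On the mapping class group of spherical $3$-orbifolds. \textit{Proc. Amer. Math. Soc.} \textbf{116} (1992), 561--566.

\bibitem{DL} J. Dinkelbach and B. Leeb. Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds. \textit{Geom. Topol.} \textbf{13} (2009), 1129--1173.

\bibitem{H76} A. Hatcher. Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds. \textit{Topology} \textbf{15} (1976), 343--347.

\bibitem{H83} A. Hatcher. A proof of the Smale conjecture. \textit{Ann. of Math.} \textbf{117} (1983), 553--607.

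\bibitem{Hi} M. W. Hirsch. Smooth regular neighborhoods. \textit{Ann. of Math.} \textbf{76} (1962), 524--530.

\bibitem{HM} M. W. Hirsch and B. Mazur. Smoothings of piecewise linear manifolds (Princeton University Press, 1974).

\bibitem{Il} S. Illman. Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group. \textit{Math. Ann.} \textbf{233} (1978), 199--220.

\bibitem{KM} M. A. Kervaire and J. W. Milnor. Groups of homotopy spheres. I. \textit{Ann. of Math.} \textbf{77} (1963), 504--537.

\bibitem{KL} S. Kwasik and K. B. Lee. Locally linear actions on $3$-manifolds. \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{104} (1988), 253--260.

\bibitem{KS} S. Kwasik and R. Schultz. Branched coverings and equivariant smoothings of $4$-manifolds. \textit{Enseign. Math.} \textbf{63} (2017), 201--232.

\bibitem{La} C. Lange. Equivariant smoothing of piecewise linear manifolds. arXiv:1507.02395.

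\bibitem{LR} R. Lashof and M. Rothenberg. $G$-smoothing theory. \textit{Proc. Sympos. Pure Math.} \textbf{32}, Part 1 (1978), 211--266.

\bibitem{LL} B.-H. Li and Z. L\"u. Smooth free involution of $H\mathbb{C}P^3$ and Smith conjecture for imbeddings of $S^3$ in $S^6$. \textit{Math. Ann.} \textbf{339} (2007), 879--889.

\bibitem{Mc} D. McCullough. Isometries of elliptic $3$-manifolds. \textit{J. London Math. Soc.} \textbf{65} (2002), 167--182.

\bibitem{MS} M. Mecchia and A. Seppi. Isometry groups and mapping class groups of spherical $3$-orbifolds. \textit{Math. Z.} \textbf{292} (2019), 1291--1314.

\bibitem{Mu60} J. R. Munkres. Obstructions to the smoothing of piecewise-differentiable homeomorphisms. \textit{Ann. of Math.} \textbf{72} (1960), 521--554.

\bibitem{Mu66} J. R. Munkres. Elementary differential topology (Princeton University Press, 1966).

\bibitem{No} S. P. Novikov. Topological invariance of rational Pontrjagin classes. \textit{Soviet Math. Dokl.} \textbf{6} (1965), 921--923.

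\bibitem{Ol} M. Olbermann. Involutions on $S^6$ with $3$-dimensional fixed point set. arXiv:1001.0916.

\bibitem{dR} G. de Rham. Reidemeister's torsion invariant and rotations of $S^n$. In: Differential Analysis, Bombay Colloquium (Oxford University Press, 1964), 27--36.

\bibitem{Su} Y. Su. A note on the $\Z_2$-equivariant Montgomery--Yang correspondence. arXiv:0908.3053.

\bibitem{Th} W. P. Thurston. Three-dimensional geometry and topology. Vol. 1 (Princeton University Press, 1997).

\bibitem{W67} F. Waldhausen. Gruppen mit Zentrum und $3$-Mannigfaltigkeiten. \textit{Topology} \textbf{6} (1967), 505--517.

\bibitem{W68} F. Waldhausen. On irreducible $3$-manifolds which are sufficiently large. \textit{Ann. of Math.} \textbf{87} (1968), 56--88.

\bibitem{Wa} C. T. C. Wall. Surgery on compact manifolds, second edition (American Mathematical Society, 1999).

\end{thebibliography}
\end{document}
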